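\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\newcommand{\E}{\mathbb{E}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Random generators without expanders]{Random generators of the
symmetric group:\\ a short proof without expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Helfgott, Seress and Zuk proved that the group generated by two random
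permutations of $n$ points has, with probability tending to $1$,
(a) diameter $O(n^2(\log n)^c)$ and (b) mixing time $O(n^3(\log n)^c)$.
Their argument depends on the theorem that random permutations act as an
expander on triples.

We give a short proof of both bounds, and of the accompanying bound on the
spectral gap, that needs no expansion theorem. Random walks are replaced by
the powers of a single permutation having a long cycle and a fixed point.
Nothing is assumed beyond the classical representation theory of $\Sym(n)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}
Suppose that a finite group $G$ is generated by a set $S=S^{-1}$. The
\emph{length} $\len(\sigma)$ of $\sigma\in G$ is the least number of factors
needed to write $\sigma$ as a product of elements of $S$. The largest length
that occurs is the \emph{diameter} of the Cayley graph $\Gamma(G,S)$.

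The two theorems below are those of Helfgott, Seress and Zuk
\cite[Thms.~1.1 and 1.2]{HSZ}, who leave the powers of $\log n$ unspecified
and state the probability as $1-o(1)$. Our contribution is the proof.

\begin{thm}\label{thm:diam}
Choose $(g,h)$ uniformly from $\Sym(n)^2$, and put
$S=\{g^{\pm1},h^{\pm1}\}$, $G=\langle S\rangle$. With probability
$1-O(1/\log n)$, the group $G$ contains $\Alt(n)$ and
\[\diam(\Gamma(G,S))\ll n^2(\log n)^6.\]
\end{thm}

(We write $A\ll B$ for $A=O(B)$. All implied constants are absolute, and $n$
is assumed large throughout.)

The \emph{spectral gap} of $\Gamma(G,S)$ is $1$ minus the second largest
eigenvalue of the operator
$\mathcal{A}f(\sigma)=|S|^{-1}\sum_{\gamma\in S}f(\sigma\gamma)$ on functions
$f:G\to\mathbb{C}$. One step of the lazy random walk has distribution
\[\mu=\frac12\,1_{\{e\}}+\frac{1}{2|S|}\,1_S,\]
and $k$ steps have distribution $\mu^{(k)}=\mu*\dots*\mu$. The \emph{strong
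mixing time} is the first $k$ for which
$|\mu^{(k)}(\sigma)-1/|G||\le 1/(2|G|)$ for all $\sigma\in G$. It is an upper
bound for the usual mixing time in total variation.

\begin{thm}\label{thm:mix}
In the setting of Theorem \ref{thm:diam}, with probability $1-O(1/\log n)$,
the spectral gap of $\Gamma(G,S)$ is $\gg n^{-3}(\log n)^{-12}$ and its strong
mixing time is $\ll n^3(\log n)^{13}$.
\end{thm}

As in \cite{HSZ}, the task is to write $3$-cycles as short words, and the
method is to shrink the support of a permutation $s$ by taking its commutator
with a conjugate. The conjugating element has two jobs. It must scatter the
support of $s$, so that the commutator has small support. It must also leave
some overlap, so that the commutator is not trivial. In \cite{HSZ}, this is
achieved by a random walk that is nearly uniform on triples, conditioned on
the images of two points.

We observe that the powers of one permutation $u$ with a fixed point $o$ can
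do both jobs. If $s$ moves $o$, then so does every conjugate of $s$ by a power
of $u$; this supplies the overlap. Powers of $u$ scatter points only within
the cycles of $u$, but that is enough once we measure a set by the sum of its
densities in those cycles, rather than by its cardinality
(Lemma \ref{lem:shrink}). A long cycle of $u$ provides the first $s$, and it
also lets us pass from one $3$-cycle to all of them by the pigeonhole
principle.

\subsection{Relation to earlier work}
The first polynomial bound for random generators is due to Babai and Hayes
\cite{BH}. Schlage-Puchta \cite{SP} improved it to $O(n^3\log n)$, and
\cite{HSZ} brought the exponent down to $2$. Eberhard and Jezernik
\cite[Appendix]{EJ} later obtained $O(n^2\log n)$, but for three or more
generators. For two generators, the only earlier proof that we know is the
one in \cite{HSZ}.

That proof imports three substantial results: the expansion theorem of
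Friedman, Joux, Roichman, Stern and Tillich \cite{FJRST}, the results of
\cite{BH} on long cycles, and, for Theorem \ref{thm:mix}, a bound on the
$\ell^2$-mixing time of random $3$-cycles. We use none of them. The first is
not needed in any form. The other two are replaced by
Lemmas \ref{lem:long} and \ref{lem:ratio}, which are proved in full.

Several of our ideas are borrowed. The repeated use of commutators to reduce
support, and the search among the elements $gh^j$, come from Babai, Beals and
Seress \cite{BBS}. Long cycles were found in that way in \cite{BH}. Computing
the relevant second moment by characters is the method of \cite{SP}; see also
\cite{EV} and \cite{EJ}. (For our test function, the trivial bound on
character values suffices.) Moving a $3$-cycle along a long cycle appears in
\cite[Appendix B]{HSZ}. Section \ref{sec:mix} combines the comparison argument
of Diaconis and Saloff-Coste \cite{DSC}, also used in \cite{HSZ}, with the
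Fourier method of Diaconis and Shahshahani \cite{DS}.

\section{Construction of $3$-cycles}

Permutations act on $[n]=\{1,\dots,n\}$ from the right. We write $x^\sigma$
for the image of a point $x$, and put $s^\sigma=\sigma^{-1}s\sigma$ and
$[s,t]=s^{-1}t^{-1}st$. The set of points moved by $\sigma$ is
$\supp(\sigma)$. The number of its fixed points is $\fix(\sigma)$, and the
number of its cycles, fixed points included, is $\cyc(\sigma)$.

\begin{prop}\label{prop:main}
With probability $1-O(1/\log n)$, all $3$-cycles lie in
$\langle g,h\rangle$ and have length $O(n(\log n)^6)$.
\end{prop}

Set
\[m=\lceil n/(\log n)^3\rceil,\qquad N=\lceil(\log n)^4\rceil.\]
Call a cycle \emph{long} if its length $l$ satisfies $n-2m<l\le n-m$, and let
$\mathcal{L}$ be the set of permutations that have a long cycle. For $l>n/2$,
a proportion $1/l$ of all permutations have an $l$-cycle. Thus $\mathcal{L}$
has density $\alpha\asymp m/n\asymp(\log n)^{-3}$. A uniformly random
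$\sigma$ satisfies $\E\,2^{\cyc(\sigma)}=n+1$, and so, by Markov's inequality,
\begin{equation}\label{eq:cyc}
\Prob(\cyc(\sigma)>3\log n)\ll 1/n.
\end{equation}

We begin by finding $u$.

\begin{lem}\label{lem:long}
With probability $1-O(1/\log n)$, one of $gh,gh^2,\dots,gh^N$ has both a long
cycle and a fixed point.
\end{lem}

\begin{proof}
We apply the second moment method to the class function
$f=\fix\cdot 1_{\mathcal{L}}$. Let us first see which irreducible characters
occur in it.

Let $\gamma$ be an $l$-cycle and $\pi$ a permutation of the other $k=n-l$
points. The Murnaghan--Nakayama rule \cite[\S4.10]{Sagan} states that
$\chi_\lambda(\gamma\pi)=\sum_\nu\pm\chi_\nu(\pi)$, where $\nu$ runs over the
Young diagrams obtained from $\lambda$ by removing a border strip of size $l$.
(A border strip is edge-connected and contains no $2\times2$ square.)
Averaging over $\pi$ kills every term with $\nu\ne(k)$. Hence, if a
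non-trivial $\chi_\lambda$ occurs in $1_{\mathcal{L}}$, then $\lambda$ consists
of a row $(k)$, with $m\le k<2m$, and a border strip.

If $\lambda_2\ge m$, then $\lambda$ contains the diagram $(m,m)$. If
$0<\lambda_2<m$, then $\lambda_1=k$, since the strip is connected, and
$\lambda_3\le1$, since it contains no square. In that case $\lambda$ has at
least $n-3m\ge m$ rows, and so contains $(m,1^{m-1})$. The two diagrams have
$\frac{1}{m+1}\binom{2m}{m}$ and $\binom{2m-2}{m-1}$ standard tableaux,
respectively. Either way, $\chi_\lambda(e)\ge3^m$.

If an irreducible $\psi$ occurs in $\fix\cdot\chi_\lambda$, then
$\chi_\lambda$ occurs in the character $\fix\cdot\psi$, whence
$\psi(e)\ge 3^m/n\ge2^m$. Therefore
\[f=\alpha+\sum_\psi a_\psi\psi,\]
where each $\psi$ is irreducible and either equals $\fix-1$ or has degree at
least $2^m$. Moreover $\sum_\psi a_\psi^2\le\E f^2=2\alpha$, because $\fix^2$
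has mean $2$ on $\Sym(k)$.

By \eqref{eq:cyc}, we may fix $h$ with $\cyc(h)\le3\log n$. Let $\sigma=h^d$,
where $0<d<N$. Then $\cyc(\sigma)\le 3N\log n\le\sqrt n$. An element commuting
with $\sigma$ is determined by the image of one point from each cycle, so the
centralizer of $\sigma$ has order at most $n^{\sqrt n}$. By column
orthogonality, $\psi(\sigma)^2\le n^{\sqrt n}$. Also
$|\fix(\sigma)-1|\le\sqrt n$. Thus $|\psi(\sigma)|/\psi(e)\le1/N$ for every
$\psi$ in our sum, and Schur orthogonality gives, for $g$ random,
\[\Cov\bigl(f(g),f(g\sigma)\bigr)
=\sum_\psi a_\psi^2\,\frac{\psi(\sigma)}{\psi(e)}\le\frac{2\alpha}{N}.\]
Hence $\sum_{j=1}^Nf(gh^j)$ has mean $\alpha N$ and variance at most
$4\alpha N$. By Chebyshev's inequality, it vanishes with probability at most
$4/(\alpha N)\ll1/\log n$.
\end{proof}

For the next two lemmas, fix a permutation $u$ with a fixed point $o$ and a
long cycle $C$ of length $l$. Put $w(o)=0$, and give every other point $x$ the
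\emph{weight}
\[w(x)=\frac{1}{\text{length of the cycle of $u$ through $x$}}.\]
The weight of a set is the sum of the weights of its points. The weight $w(s)$
of a permutation $s$ is the weight of its support. Note that $w$ is
$u$-invariant and that $w([n])<\cyc(u)$. We say that $s$ is \emph{anchored} if
$o^s\in C$.

\begin{lem}\label{lem:start}
Assume that $u^l\ne e$ and $\cyc(u)\le3\log n$, and let $h$ be uniformly
random. With probability $1-O((\log n)^{-2})$, there is an $i$, $0\le i<n$,
such that
\[s=\sigma u^l\sigma^{-1},\qquad\text{where }\sigma=hu^ih,\]
is anchored and has weight at most $1/40$.
\end{lem}

\begin{proof}
The set $J=[n]\setminus C$ has fewer than $2m$ points and contains
$\supp(u^l)$. Fix $y\in\supp(u^l)$. With probability $1-O(m/n)$, both $a=o^h$
and $b=y^{h^{-1}}$ lie in $C$. Condition on such values of $a$ and $b$, and
choose $i$ with $a^{u^i}=b$. Then $o^\sigma=y$, and the rest of $h$ is a
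uniformly random bijection from $[n]\setminus\{o,b\}$ to
$[n]\setminus\{a,y\}$.

Let $x\notin\{o,b\}$. The point $x'=x^{hu^i}$ is uniform on a set of $n-2$
points. Given any value $x'\notin\{o,b,x\}$, the point $x^\sigma=(x')^h$ is
uniform on a set of $n-3$ points. Hence
\begin{equation}\label{eq:J}
\Prob(x^\sigma\in J)\le\frac{3}{n-2}+\frac{2m}{n-3}\ll\frac mn.
\end{equation}
Since $s$ moves $x$ only if $x^\sigma\in J$, we get
\[\E\,w(s)\ll w(b)+\frac mn\,w([n])\ll(\log n)^{-2}.\]
By Markov's inequality, $w(s)\le1/40$ with the required probability.

Lastly, $o^s=z^{\sigma^{-1}}$, where $z=y^{u^l}$. As $z\in J\setminus\{y\}$,
we have $z\notin\{a,y\}$. The proof of \eqref{eq:J}, applied to
$\sigma^{-1}=h^{-1}u^{-i}h^{-1}$, now shows that $\Prob(o^s\in J)\ll m/n$.
\end{proof}

We come to the main step. Its statement is deterministic.

\begin{lem}\label{lem:shrink}
Let $s$ be anchored, with $w(s)\le1/40$. Then, for some $1\le i\le n$, the
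commutator $s'=[s,s^{u^i}]$ is anchored, and either $s'$ is a $3$-cycle or
$w(s')\le20\,w(s)^2$.
\end{lem}

\begin{proof}
Write $\delta=w(s)$ and $A=\supp(s)\setminus\{o\}$. Take $i$ uniformly from
$\{1,\dots,n\}$. If $x\ne o$ lies on a cycle of $u$ of length $r$, then
$x^{u^{i}}$ takes each value on that cycle with probability at most
$\lceil n/r\rceil/n\le2/r$, and so does $x^{u^{-i}}$. Hence
\begin{equation}\label{eq:scatter}
\Prob\bigl(x^{u^{i}}\in A\bigr)\le2\delta,\qquad
\Prob\bigl(x^{u^{-i}}\in A\bigr)\le2\delta.
\end{equation}

Put $t=s^{u^i}$ and $I=A\cap A^{u^i}$. The supports of $s$ and $t$ meet in
$I\cup\{o\}$, and $o^t=o^{su^i}\in C$. We claim that
\begin{equation}\label{eq:supp}
\supp(s')\subset\{o,o^s,o^t\}\cup I\cup I^s\cup I^t.
\end{equation}
Indeed, take $x$ outside the set on the right. If $s$ moves $x$, then $t$
fixes both $x$ and $x^{s^{-1}}$. If $t$ moves $x$, then $s$ fixes both $x$ and
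$x^{t^{-1}}$. In either case, and trivially when neither moves $x$, the
commutator fixes $x$.

The point $z=o^{s^{-1}}$ lies in $A$. If $z\notin I$, then $t$ fixes $z$, so
that
\[o^{s'}=z^{t^{-1}st}=o^t\in C.\]
Thus \emph{$s'$ is anchored whenever $z\notin I$}.

Suppose first that $2n\delta^2<1$. Every point of $A$ has weight at least
$1/n$, so $|A|\le n\delta$, and \eqref{eq:scatter} gives
$\E|I|\le2\delta|A|<1$. Choose $i$ with $I=\emptyset$. Then $s'$ is anchored,
and in particular non-trivial. It is even and, by \eqref{eq:supp}, moves at
most three points. It is therefore a $3$-cycle.

Suppose now that $2n\delta^2\ge1$. Let $W=w(I)+w(I^s)+w(I^t)$. The point
$(x^{u^i})^t=x^{su^i}$ has weight $w(x^s)$, and so
\[W=\sum_{x\in A:\ x^{u^{-i}}\in A}\bigl(w(x)+w(x^s)\bigr)
\;+\sum_{x\in A:\ x^{u^{i}}\in A}w(x^s).\]
By \eqref{eq:scatter}, $\E W\le2\delta\,(w(A)+2w(A^s))\le6\delta^2$. Thus
$\Prob(W>12\delta^2)\le1/2$, whereas $\Prob(z\in I)\le2\delta<1/2$. Choose $i$
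avoiding both events. Then $s'$ is anchored and, by \eqref{eq:supp},
\[w(s')\le\frac2l+W\le\frac4n+12\delta^2\le20\delta^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
For each $j$, the permutation $u=gh^j$ is uniform and independent of $h$.
Given that $u$ has a long cycle $C$ of length $l$, the length of its cycle
through a chosen point outside $C$ is uniform on $\{1,\dots,n-l\}$. Since $l$
has at most $2\sqrt n$ divisors, $u^l=e$ has conditional probability at most
$2\sqrt n/m$.

Call $j$ \emph{bad} if $gh^j$ has a long cycle and a fixed point, but the
conclusion of Lemma \ref{lem:start} fails for $u=gh^j$ and its least fixed
point $o$. By the last paragraph, \eqref{eq:cyc} and Lemma \ref{lem:start},
the probability that some $1\le j\le N$ is bad is
\[\ll N\left(\frac{\sqrt n}{m}+\frac1n+\frac{\alpha}{(\log n)^2}\right)
\ll\frac1{\log n}.\]
Also, a given $k$-set is preserved by $g$ and $h$ with probability
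$\binom nk^{-2}$, so $G=\langle g,h\rangle$ is intransitive with probability
at most $\sum_{1\le k\le n/2}\binom nk^{-1}\ll1/n$. In view of
Lemma \ref{lem:long}, we may therefore assume that $G$ is transitive, and that
we have some $u=gh^j$, $j\le N$, together with an anchored $s_0$ of weight at
most $1/40$, as in Lemma \ref{lem:start}.

Apply Lemma \ref{lem:shrink} repeatedly, obtaining anchored elements
$s_1,s_2,\dotsc$. As long as no $3$-cycle has appeared,
\[20/n\le20\,w(s_k)\le2^{-2^k}.\]
So we reach an anchored $3$-cycle $\tau=s_k$ with $2^k\ll\log n$. Every power
of $u$ that we have used has length at most $K=n(N+1)$. Hence
$\len(s_0)\le3K+4$ and $\len(s_{r+1})\le4\len(s_r)+4K$, which gives
\[\len(\tau)\ll4^kK\ll n(\log n)^6.\]

It remains to produce the other $3$-cycles; let \emph{short} mean of length
$O(n(\log n)^6)$. By transitivity, every point $x$ equals $o^\pi$ for some
$\pi$ of length less than $n$. The short $3$-cycle $\tau^{u^i\pi}$, where
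$0\le i<l$, sends $x$ to $o^{\tau u^i\pi}$. As $i$ varies, this image runs
through the set $C^\pi$, which has more than $n/2$ points. Consequently, for
any $x\ne y$, there are short $3$-cycles sending $x$ and $y$, respectively, to
one and the same point $z\notin\{x,y\}$.

Now, two $3$-cycles whose supports meet generate the alternating group on the
union of their supports. This group has at most $60$ elements, so all of them
are short if the two $3$-cycles are. Thus $(x\;y\;z)$ is short. We have shown
that any two points lie in the support of a short $3$-cycle. Given distinct
$x$, $y$, $y'$, take such $3$-cycles for $\{x,y\}$ and for $\{y,y'\}$. By the
same remark, $(x\;y\;y')$ is short.
\end{proof}

\section{Diameter, spectral gap and mixing time}\label{sec:mix}

In this section we assume the conclusion of Proposition \ref{prop:main}: all
$3$-cycles have length at most $\Lambda$, where $\Lambda\ll n(\log n)^6$. In
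particular, $G$ is $\Alt(n)$ or $\Sym(n)$.

\begin{proof}[Proof of Theorem \ref{thm:diam}]
An even permutation is a product of at most $n$ $3$-cycles. If $G=\Sym(n)$,
then $S$ has an odd element, and one more factor reaches the odd permutations.
The diameter is thus at most $n\Lambda+1$.
\end{proof}

For a partition $\lambda$ of $n$, let $\rho_\lambda$ be the corresponding
unitary irreducible representation of $\Sym(n)$, and $d_\lambda$ its
dimension. Put $j(\lambda)=n-\max(\lambda_1,\lambda_1')$, where $\lambda'$ is
the conjugate partition. Then $j(\lambda)=0$ only for the trivial and sign
representations. The two estimates on $\rho_\lambda$ that we need are in
Appendix \ref{sec:app}.

\begin{proof}[Proof of Theorem \ref{thm:mix}]
The matrix $M_\lambda=\sum_\sigma\mu(\sigma)\rho_\lambda(\sigma)$ is
Hermitian, with eigenvalues in $[0,1]$. If $v$ is a unit eigenvector with
eigenvalue $\theta$, then
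\[\sum_{\gamma\in S}\|v-\rho_\lambda(\gamma)v\|^2=4|S|(1-\theta)
\le16(1-\theta).\]
By the triangle inequality,
$\|v-\rho_\lambda(\tau)v\|^2\le16\Lambda^2(1-\theta)$ for each $3$-cycle
$\tau$. By Schur's lemma, the average of the left side over all $3$-cycles is
$2(1-\chi_\lambda(\tau)/d_\lambda)$. Lemma \ref{lem:ratio}(a) now yields
\begin{equation}\label{eq:norm}
\|M_\lambda\|\le1-\frac{j(\lambda)}{64n\Lambda^2}.
\end{equation}
For the sign representation, $M_\lambda$ is the proportion $\beta$ of even
elements in $S$. Thus $\beta=1$ if $G=\Alt(n)$, and $0\le\beta\le3/4$
otherwise.

Consider $(\Id+\mathcal{A})/2$ as an operator on functions on $\Sym(n)$. Its
eigenvalues are those of the $M_\lambda$, each repeated $d_\lambda$ times. By
the above, exactly $[\Sym(n):G]$ of them exceed $1-1/(64n\Lambda^2)$. This
operator is a direct sum of $[\Sym(n):G]$ copies of the same operator on $G$.
Hence the spectral gap of $\Gamma(G,S)$ is at least
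$1/(32n\Lambda^2)\gg n^{-3}(\log n)^{-12}$.

Next, let $k=\lceil192n\Lambda^2\log n\rceil$, so that
$\|M_\lambda\|^k\le n^{-3j(\lambda)}$ by \eqref{eq:norm}. Fourier inversion
states that $n!\,\mu^{(k)}(\sigma)=\sum_\lambda d_\lambda
\tr(M_\lambda^k\rho_\lambda(\sigma)^{-1})$. By Lemma \ref{lem:ratio}(b),
\[\left|n!\,\mu^{(k)}(\sigma)-1-\sgn(\sigma)\beta^k\right|
\le\sum_{\lambda:\,j(\lambda)\ge1}d_\lambda^2\,n^{-3j(\lambda)}
\le2\sum_{j\ge1}n^{-j}\ll\frac1n.\]
For $\sigma\in G$, we have $1+\sgn(\sigma)\beta^k=n!/|G|+O(1/n)$ in both
cases. Therefore $|G|\,\mu^{(k)}(\sigma)=1+O(1/n)$, and the strong mixing time
is at most $k\ll n^3(\log n)^{13}$.
\end{proof}

\appendix

\section{The characters of $\Sym(n)$ at a $3$-cycle}\label{sec:app}

The \emph{content} of the box in row $p$ and column $q$ of a Young diagram is
$q-p$. Let $c_0,\dots,c_{n-1}$ be the contents of the boxes of $\lambda$, read
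row by row. Frobenius's formula for the character at a $3$-cycle $\tau$ (see
\cite{Ingram}) can be written as
\begin{equation}\label{eq:frob}
\frac{n(n-1)(n-2)}{3}\cdot\frac{\chi_\lambda(\tau)}{d_\lambda}
=\sum_{i=0}^{n-1}c_i^2-\binom n2.
\end{equation}
(To check it in this form, note that the sum of all $3$-cycles in the group
algebra is $\sum_b X_b^2-\binom n2$, where $X_b=\sum_{a<b}(a\;b)$. The
Jucys--Murphy element $X_b$ multiplies the Young basis vector of a standard
tableau by the content of the box holding $b$ \cite{Jucys}.)

\begin{lem}\label{lem:ratio}
Let $n\ge12$.
\begin{enumerate}
\item[(a)] For every partition $\lambda$ of $n$, we have
$1-\chi_\lambda(\tau)/d_\lambda\ge j(\lambda)/(8n)$.
\item[(b)] For every $j\ge1$, we have
$\sum_{\lambda:\,j(\lambda)=j}d_\lambda^2\le2n^{2j}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Both sides are unchanged by conjugating $\lambda$, so assume
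$\lambda_1\ge\lambda_1'$. Subtracting \eqref{eq:frob} from its special case
$\lambda=(n)$, we obtain
\[1-\frac{\chi_\lambda(\tau)}{d_\lambda}
=\frac{3}{n(n-1)(n-2)}\sum_{i=0}^{n-1}(i^2-c_i^2).\]
All terms are non-negative, as $|c_i|\le i$. The last $j=j(\lambda)$ boxes lie
below the first row. They satisfy $|c_i|\le n/2$, because $\lambda_2\le n/2$
and $2\lambda_1'-1\le\lambda_1+\lambda_1'-1\le n$. The last $\lceil j/4\rceil$
boxes also have $i\ge 3n/4-1\ge2n/3$, so each of them contributes at least
$(4/9-1/4)n^2\ge n^2/6$. The right side is therefore at least
$(3/n^3)(j/4)(n^2/6)=j/(8n)$.

(b) Let $\lambda=(n-j,\nu)$, where $\nu$ is a partition of $j$. A standard
tableau of shape $\lambda$ is determined by the set of entries below the first
row and by their relative order, so $d_\lambda\le\binom njd_\nu$. Since
$\sum_\nu d_\nu^2=j!$, these $\lambda$ contribute at most
$\binom nj^2j!\le n^{2j}$. So do their conjugates.
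\end{proof}

\end{document}
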